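\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lms}{Lemma}[section]
\newtheorem{cors}{Corollary}[section]
\newcommand{\M}{\mathrm{M}}
\newcommand{\Cc}{\mathrm{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Toms's counterexample]{On Toms's counterexample \\ to the Elliott conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Toms's theorem that a simple unital AH algebra can agree with an AI algebra on the Elliott invariant, the real and stable ranks, Hausdorffized algebraic $\K_1$, and every continuous homotopy invariant functor, without being isomorphic to it. The proof uses neither characteristic classes nor the classification of AH algebras. One application of the Borsuk--Ulam theorem replaces the former, and two explicit lemmas on diagonal matrices replace the latter.
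\end{abstract}

\maketitle

\section{Introduction}

Elliott conjectured that $\K$-theory and traces determine a simple, separable, nuclear C$^*$-algebra up to isomorphism. Among the confirmations of his conjecture is the theorem of Elliott, Gong, and Li on simple unital approximately homogeneous (AH) algebras of very slow dimension growth (\cite{EGL}, \cite{G}). Villadsen found that faster dimension growth allows perforation in $\K_0$ (\cite{V}), and R{\o}rdam adapted his methods to disprove the conjecture (\cite{R1}). Toms then showed that none of the usual enlargements of the invariant can repair it (\cite{T}).

Following \cite{T}, we write $\mathcal{F}$ for the family consisting of
\begin{enumerate}
\item[$\bullet$] the homotopy invariant functors on C$^*$-algebras which preserve countable inductive limits;
\item[$\bullet$] the real rank and the stable rank;
\item[$\bullet$] Hausdorffized algebraic $\K_1$;
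\item[$\bullet$] the Elliott invariant.
\end{enumerate}
Our purpose is to give a simpler proof of \cite[Theorem 1.1]{T}.

\begin{theorem}[Toms]\label{main}
There is a simple, separable, unital, nuclear AH algebra $A$ with the following properties. For every UHF algebra $\UU$, the algebra $A\otimes\UU$ is approximately interval (AI), is not isomorphic to $A$, and satisfies
\[
F(A\otimes\UU)\cong F(A)\quad\text{for all } F\in\mathcal{F}.
\]
\end{theorem}

The AI assertion comes from a more general statement, whose terms are defined in Section 2. The statement itself follows from modern classification theory. What matters here is that it has a short direct proof.

\begin{theorem}\label{ai}
Let $A$ be the limit of a diagonal system over cubes with dense point evaluations. Then $A\otimes\UU$ is AI for every UHF algebra $\UU$.
\end{theorem}

The Cuntz semigroup plays no part in either proof, but Toms's conclusion about it is easily recovered.

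\begin{cors}[Toms]\label{cuntz}
The algebra constructed for Theorem \ref{main} has unperforated $\K_0$-group, while its Cuntz semigroup is not almost unperforated.
\end{cors}

The proof in \cite{T} has two substantial ingredients. The first is Villadsen's Euler class obstruction. It is transferred from vector bundles over products of spheres to positive elements over cubes, and then followed through the inductive system (see \cite{TW} and \cite{GP} for later accounts). We take instead a convex set of matrices as the base space, and its identity function as the positive element. The obstruction is then just a zero of an odd map. The second ingredient is the classification theorem of \cite{EGL}, which identifies $A\otimes\UU$ with an AI algebra supplied by a range-of-invariant theorem. Together with the reduction theorem \cite{G} on which it rests, its proof fills over 250 pages. Section 4 replaces all of this by an explicit construction of interval subalgebras.

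Much of the framework is inherited. The inductive system is of Villadsen's type (\cite{V}), with point evaluations as in \cite{Go}, and the idea of using positive elements over contractible spaces is Toms's. Our estimate (\ref{far}) is a counterpart of the known Chern class bound for embedding products of Hopf bundles in trivial bundles (cf.\ \cite{V}, \cite{HP}). Obstructions to equivariant maps were recently applied to a different C$^*$-algebraic problem in \cite{P}. The stable rank argument is the standard one (cf.\ \cite{Go}, \cite{V}, \cite{EHT}). Lemma \ref{one} is an elementary case of the stable uniqueness principle (cf.\ \cite{D}), and the distribution of eigenvalues in Lemma \ref{many} is in the spirit of \cite{Th1} and \cite{Li}. The closest precedents for Section 4 as a whole are the far more general dimension reduction theorems of \cite{G} and \cite{TiW}. The companion result on automorphisms in \cite{T} concerns a different algebra and is not treated here.

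Section 2 lists the standard facts that we use and records a lemma on AI algebras. Section 3 proves Theorem \ref{main} using Theorem \ref{ai}, which is proved independently in Section 4. Section 5 returns to the Cuntz semigroup.

\section{Preliminaries}

We write $\Tr$ for the unnormalized trace on $\M_k$, and $\mathrm{T}(D)$ for the tracial states of a unital C$^*$-algebra $D$. UHF algebras are infinite-dimensional. An \emph{interval algebra} is a finite direct sum of algebras $\Cc(J,\M_k)$, with $J$ a compact interval or a point, and an \emph{AI algebra} is the limit of a sequence of interval algebras. (Allowing points does not enlarge the class of limits, since $\mathbb{C}$ is a retract of $\Cc([0,1])$.)

A \emph{diagonal system over cubes} is a sequence $A_n=\Cc(X_n,\M_{k_n})$, with each $X_n$ homeomorphic to some $[0,1]^d$, $d\geq1$, and with injective unital connecting maps of the form
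\[
\phi_n(f)=\diag(f\circ\lambda_1,\ldots,f\circ\lambda_r).
\]
The continuous maps $\lambda_i:X_{n+1}\to X_n$ are the \emph{eigenvalue maps}. The composites $\phi_{n,m}:A_n\to A_m$ have the same form, and a constant eigenvalue map of $\phi_{n,m}$ persists for all larger $m$. The system has \emph{dense point evaluations} if, for each $n$, the values of the constant eigenvalue maps of the $\phi_{n,m}$, $m>n$, form a dense subset of $X_n$. We regard each $A_n$ as a subalgebra of the limit.

Apart from the basic theory of inductive limits, we use four facts.
\begin{enumerate}
\item[(a)] (Borsuk--Ulam) If $q<p$, then every odd continuous map from the unit sphere of $\mathbb{R}^p$ to $\mathbb{R}^q$ has a zero.
\item[(b)] A separable C$^*$-algebra is AI if each of its finite subsets lies arbitrarily close to a subalgebra which is an interval algebra. This is the usual local characterization for semiprojective building blocks (\cite[Lemma 15.2.2]{Lo}).
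\item[(c)] Stable rank one implies real rank at most one, and an algebra of real rank zero is the closed span of its projections (\cite{BP}).
\item[(d)] If $D$ is unital and $\K_1(D)=0$, then its Hausdorffized algebraic $\K_1$-group, that is, $U_\infty(D)$ modulo the closure of its commutator subgroup, is isomorphic to the quotient of $\mathrm{Aff}\,\mathrm{T}(D)$ by the closure of the image of $\K_0(D)$ (\cite[Section 3]{Th2}).
\end{enumerate}

The following form of Markov's inequality will distinguish our two algebras.

\begin{lms}\label{markov}
Let $D$ be a unital AI algebra. Let $b\in D$ be positive and let $e\in D$ be a projection, with $\tau(b)\leq1/4$ and $\tau(e)=1/2$ for all $\tau\in\mathrm{T}(D)$. Then $\|b-set\|<1$ for some $s,t\in D$.
\end{lms}

\begin{proof}
Write $D$ as a unital limit of interval algebras $D_j$. In some $D_j$, choose a positive $b'$ and a projection $e'$ such that, in $D$, one has $\|b-b'\|<1/12$ and $e'$ is equivalent to $e$. Then
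\[
\tau(b')<\tfrac23\,\tau(e')
\]
for all $\tau\in\mathrm{T}(D)$. As $\mathrm{T}(D)$ is the inverse limit of the compact spaces $\mathrm{T}(D_j)$, we may increase $j$ so that this holds for all $\tau\in\mathrm{T}(D_j)$. Self-adjoint matrices with a repeated eigenvalue have codimension three, so after a small perturbation we may also assume that $b'$ has simple eigenvalues at every point.

On a summand of $D_j$ where $e'$ has rank $r$, let $p(x)$ be the spectral projection of $b'(x)$ for its $r$ largest eigenvalues. This defines a projection $p\in D_j$. The other eigenvalues are at most $\Tr b'(x)/r<2/3$, so $\|b'-b'p\|<2/3$. Projections of equal rank over an interval are equivalent. Hence $p=v^*ev$ in $D$ for some $v$, and $\|b-b'v^*ev\|<3/4$.
\end{proof}

\section{The proof of Theorem \ref{main}}

\begin{proof}
\emph{The algebra.} Put
\[
X=\{x\in\M_4 : x\geq0,\ \Tr x\leq1\}.
\]
This is a convex body in the self-adjoint matrices, so it is homeomorphic to a cube. Let $k_n=4(n!)^2$, $N_1=1$, and $N_{n+1}=n(n+2)N_n$. By induction,
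\begin{equation}\label{ratio}
\frac{N_n}{k_n}=\frac{n+1}{8n}>\frac18.
\end{equation}
Set $X_n=X^{N_n}$ and $A_n=\Cc(X_n,\M_{k_n})$. Choose a sequence in $X^{\mathbb{N}}$ all of whose tails are dense, and let $y_n\in X_n$ consist of the first $N_n$ coordinates of its $n$th term. With $\pi_i:X_{n+1}=X_n^{n(n+2)}\to X_n$ the coordinate projections, define
\[
\phi_n(f)=\diag\left(f\circ\pi_1,\ldots,f\circ\pi_{n(n+2)},f(y_n)\right),
\]
and let $A$ be the limit. It is a separable unital AH algebra, hence nuclear.

For $m\geq n$, the first $N_n$ coordinates of $y_m$ give a constant eigenvalue map of $\phi_{n,m+1}$. The system therefore has dense point evaluations. It follows that any non-zero element of $A_n$ vanishes nowhere, and so is full, in some $A_m$. Thus $A$ is simple. By Theorem \ref{ai}, $A\otimes\UU$ is AI.

\medskip
\emph{Non-isomorphism.} Define $b,e\in A_1$ by
\[
b(x)=x,\qquad e(x)=\diag(1,1,0,0).
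\]
Every tracial state satisfies $\tau(b)\leq1/4$ and $\tau(e)=1/2$. We claim that
\begin{equation}\label{far}
\|b-set\|\geq1\quad\text{for all } s,t\in A.
\end{equation}
Lemma \ref{markov} will then show that $A$ is not AI, so that $A\not\cong A\otimes\UU$.

By density we may assume that $s,t\in A_n$. Put $N=N_n$. In $A_n$, the projection $e$ is constant of rank $k_n/2$, and after a reordering of the basis
\begin{equation}\label{form}
b(x_1,\ldots,x_N)=\diag(x_1,\ldots,x_N)\oplus c_n
\end{equation}
for a constant matrix $c_n$. Let $H=(\mathbb{C}^4)^N\subseteq\mathbb{C}^{k_n}$ be the space on which the first summand acts. Fix $\delta>0$, and for a unit vector $z=(z_1,\ldots,z_N)$ in $H$ put
\[
x(z)=\left(\frac{z_1z_1^*}{|z_1|^2+\delta},\ldots,\frac{z_Nz_N^*}{|z_N|^2+\delta}\right)\in X_n.
\]
Since $x(-z)=x(z)$, the map $z\mapsto e\,t(x(z))\,z$ is odd. It takes values in the range of $e$, which has real dimension $k_n$, whereas $H$ has real dimension $8N>k_n$. By the Borsuk--Ulam theorem it vanishes at some $z$. For this $z$,
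\[
\|b-set\|\geq\langle b(x(z))z,z\rangle
=\sum_{i=1}^N\frac{|z_i|^4}{|z_i|^2+\delta}\geq1-N\delta.
\]
Letting $\delta\to0$ proves (\ref{far}).

\medskip
\emph{Functors and traces.} The constant functions form a subsystem $(\M_{k_n})$ whose limit is the universal UHF algebra $\mathcal{Q}$. As $X_n$ is convex, the inclusions $\M_{k_n}\to A_n$ are homotopy equivalences, and they remain so after tensoring with $\UU$. Hence, if $F$ is homotopy invariant and preserves countable inductive limits,
\[
F(A)\cong F(\mathcal{Q})\cong F(\mathcal{Q}\otimes\UU)\cong F(A\otimes\UU).
\]
In particular, both algebras have $\K_1=0$ and scaled ordered $\K_0$-group $(\mathbb{Q},\mathbb{Q}^+,1)$. Tensoring with the unique trace of $\UU$ identifies $\mathrm{T}(A)$ with $\mathrm{T}(A\otimes\UU)$, and the pairings with $\K_0$ agree because $(\mathbb{Q},\mathbb{Q}^+,1)$ has only one state. The Elliott invariants are thus isomorphic. By (d), so are the Hausdorffized algebraic $\K_1$-groups.

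\medskip
\emph{Stable rank.} The AI algebra $A\otimes\UU$ has stable rank one. To see that $A$ does too, let $a\in A_n$ be singular at a point $x$. Choose a value $y$ of a constant eigenvalue map close to $x$, and replace $a$ by the nearby element $a+a(x)-a(y)$, which is singular at $y$. In some $A_m$, this element has a constant singular summand. After multiplication on both sides by unitaries, it has the form $a'\oplus0$ with $a'$ of size $h=k_m-1$. At a later stage it becomes, up to a permutation,
\[
\diag(a_1,\ldots,a_L,0_L),\qquad L\geq h,
\]
with each $a_i$ of size $h$. A cyclic shift of the columns by $h$ places to the right makes this matrix strictly upper triangular. Nilpotent elements are limits of invertibles, and we have only multiplied by unitaries, so $a$ is a limit of invertibles.

\medskip
\emph{Real rank.} By (\ref{form}) and (\ref{ratio}), the normalized traces of $A_n$ at the points $(0,\ldots,0)$ and $(\frac14 1_4,\ldots,\frac14 1_4)$ differ on $b$ by $N_n/k_n>1/8$. Extend them to states of $A$ and take a weak-$*$ cluster point of these pairs. This gives two distinct tracial states on $A$, and hence on $A\otimes\UU$. In each algebra all tracial states agree on projections, since $\K_0$ has only one state. By (c), both algebras have real rank one.
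\end{proof}

\section{The proof of Theorem \ref{ai}}

The idea is that a fixed list of constant eigenvalues lets us move one further eigenvalue anywhere in the cube, at small cost. The same list can then move any number of equal eigenvalues onto a path, because only boundedly many of them need to travel far.

Let $Y=[0,1]^d$ with the Euclidean metric. For a list $\mathbf{x}=(x_1,\ldots,x_r)$ in $Y$ and $f:Y\to\M_k$, write $f(\mathbf{x})=\diag(f(x_1),\ldots,f(x_r))\in\M_r\otimes\M_k$. Say that a unitary $u\in\M_r$ \emph{carries $\mathbf{x}$ to $\mathbf{y}$ with error $\epsilon$} if
\[
\|(u\otimes1)f(\mathbf{x})(u\otimes1)^*-f(\mathbf{y})\|\leq\epsilon
\]
for every $k$ and every $1$-Lipschitz $f:Y\to\M_k$. Errors add under composition, and $u^*$ carries $\mathbf{y}$ back to $\mathbf{x}$ with the same error. A unitary may act on part of a longer list without any change in error. Moving all the entries of a list by at most $\epsilon$ is achieved by $u=1$ with error $\epsilon$.

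\begin{lms}\label{one}
For every $\epsilon>0$ there are a list $R$ in $Y$ and unitaries $w(x)$, continuous in $x\in Y$, which carry $(x,R)$ to $(0,R)$ with error $\epsilon$.
\end{lms}

\begin{proof}
Suppose first that $d=1$. Take $m\geq3/\epsilon$ and $R=(\frac1m,\frac2m,\ldots,1)$, and number the positions in $(x,R)$ from $0$ to $m$. Fix a path $v:[0,1]\to U(2)$ from the identity to the flip. For $\frac{i-1}m\leq x\leq\frac im$, let $w(x)$ first move $x$ to position $i-1$ by $i-1$ adjacent flips, and then apply $v(mx-i+1)$ in positions $i-1$ and $i$. The definitions agree at the endpoints, so $w$ is continuous. The flips produce the list
\[
\left(\tfrac1m,\ldots,\tfrac{i-1}m,x,\tfrac im,\ldots,1\right),
\]
which is entrywise within $1/m$ of $(0,R)$. The last factor fixes any list with equal entries in positions $i-1$ and $i$, so it carries $(0,R)$ to itself with error $2/m$. The total error is $3/m$.

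Now let $Y=Y'\times[0,1]$ and argue by induction. Choose a list $S$ for $[0,1]$ with error $\epsilon/2$, and then a list $R'$ for $Y'$ with error $\delta=\epsilon/(4|S|+2)$. Let $R$ be the concatenation of $\{0\}\times S$, $R'\times S$, and $R'\times\{0\}$. Starting from $((x,t),R)$, perform four steps:
\begin{enumerate}
\item[(i)] for each $s$ in $S$, use $R'\times\{s\}$ to change $(0,s)$ into $(x,s)$;
\item[(ii)] use the resulting list $\{x\}\times S$ to change $(x,t)$ into $(x,0)$;
\item[(iii)] undo step (i);
\item[(iv)] use $R'\times\{0\}$ to change $(x,0)$ into $(0,0)$.
\end{enumerate}
Each unitary is continuous in $(x,t)$, and the total error is $\epsilon/2+(2|S|+1)\delta=\epsilon$.
\end{proof}

The point of the next lemma is that $R$ does not depend on $L$.

\begin{lms}\label{many}
For every $\epsilon>0$ there are a list $R$ in $Y$ and a path $\gamma:[0,q]\to Y$ with the following property. For every $L\geq1$ there are continuous maps $g_1,\ldots,g_L:Y\to[0,q]$ and unitaries $u(x)$, continuous in $x\in Y$, which carry
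\[
(\underbrace{x,\ldots,x}_{L},R)\quad\text{to}\quad
\big(\gamma(g_1(x)),\ldots,\gamma(g_L(x)),R\big)
\]
with error $2\epsilon$.
\end{lms}

\begin{proof}
Choose a partition of unity $\rho_0,\ldots,\rho_q$ on $Y$, with $q\geq1$, and points $a_j\in Y$ such that $|x-a_j|<\epsilon$ whenever $\rho_j(x)>0$. Let $\gamma$ be a path with $\gamma(j)=a_j$. Take $R$ and $w$ from Lemma \ref{one}, with error $\epsilon/(2q)$.

Given $L$ and $x$, cut $[0,L]$ into consecutive intervals $I_0(x),\ldots,I_q(x)$ of lengths $L\rho_0(x),\ldots,L\rho_q(x)$, and define continuous functions
\[
g_i(x)=\sum_{j=0}^q j\cdot\mathrm{length}\big(I_j(x)\cap[i-1,i]\big).
\]
If $(i-1,i)$ contains none of the $q$ cut points, then $g_i(x)=j$ for some $j$ with $\rho_j(x)>0$, and so $|\gamma(g_i(x))-x|<\epsilon$. Let $y_i(x)$ be obtained by moving $\gamma(g_i(x))$ a distance $\epsilon$ straight towards $x$, stopping at $x$ if it is reached. The $y_i$ are continuous, and for each $x$ we have $y_i(x)=x$ for all but at most $q$ indices $i$.

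Let $u_i(x)=w(y_i(x))^*w(x)$ act on the $i$th entry together with $R$. It changes this entry from $x$ to $y_i(x)$ and restores $R$, with error $\epsilon/q$. When $y_i(x)=x$ it is the identity, and there is no error. Hence $u(x)=u_L(x)\cdots u_1(x)$ carries $(x,\ldots,x,R)$ to $(y_1(x),\ldots,y_L(x),R)$ with error $\epsilon$. Moving the $y_i(x)$ back to the $\gamma(g_i(x))$ costs a further $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ai}]
Write $\UU$ as an infinite tensor product of matrix algebras. By (b), it suffices to approximate a finite subset $G$ of
\[
A_n\otimes\M_h=\Cc(X_n,\M_k),\qquad k=k_nh,
\]
where $\M_h$ is a finite initial product in $\UU$. Identify $X_n$ with a cube $Y$. By density and scaling, we may assume that the members of $G$ are $1$-Lipschitz.

Given $\epsilon>0$, take $R$ and $\gamma$ from Lemma \ref{many}. Move each entry of $R$ by at most $\epsilon$, so that all of them are values of constant eigenvalue maps of one $\phi_{n,m}$. The lemma now holds with error $4\epsilon$. Let $\lambda_1,\ldots,\lambda_P$ be the non-constant eigenvalue maps of $\phi_{n,m}$. Choose a longer initial product $\M_h\otimes\M_L\subseteq\UU$ with $L\geq P|R|$, and take the corresponding $g_i$ and $u$.

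In the inclusion of $A_n\otimes\M_h$ into $A_m\otimes\M_h\otimes\M_L$, every eigenvalue map is repeated $L$ times. The list $R_0$ of all the constant ones therefore contains $P$ disjoint copies of $R$. For each $p$, apply $u(\lambda_p(x))$ to the $L$ copies of $\lambda_p(x)$ together with the $p$th copy of $R$. These unitaries act on disjoint blocks. After a reordering of the basis, they give a unitary $V\in A_m\otimes\M_h\otimes\M_L$ such that
\[
\|VfV^*-\psi(f\circ\gamma)\oplus f(R_0)\|\leq4\epsilon\quad\text{for all } f\in G,
\]
where $\psi$ is the $*$-homomorphism on $\Cc([0,q],\M_k)$ given by
\[
\psi(\eta)=\bigoplus_{p=1}^P\bigoplus_{i=1}^L\eta\circ g_i\circ\lambda_p.
\]
The image of $\psi$ is isomorphic to $\Cc(K,\M_k)$, where $K$ is the union of the ranges of the maps $g_i\circ\lambda_p$. As $X_m$ is compact and connected, $K$ is a finite union of compact intervals and points. Thus $C=\mathrm{im}(\psi)\oplus\M_{k|R_0|}$ is an interval algebra, and $G$ lies within $4\epsilon$ of $V^*CV$.
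\end{proof}

\section{Some remarks on the Cuntz semigroup}

Toms distinguishes his algebras by their Cuntz semigroups $W(\bullet)$, and the same can be done here. Recall that $\langle a\rangle\leq\langle c\rangle$ in $W(A)$ if $a$ is a limit of elements $rcr^*$. The semigroup is almost unperforated if $(m+1)\langle a\rangle\leq m\langle c\rangle$ always implies $\langle a\rangle\leq\langle c\rangle$.

\begin{proof}[Proof of Corollary \ref{cuntz}]
We have seen that $\K_0(A)=\mathbb{Q}$ with its usual order. With $b$ and $e$ as in Section 3, put $a=(b-\frac12)_+$. Since $\|a-b\|\leq1/2$, inequality (\ref{far}) gives $\langle a\rangle\not\leq\langle e\rangle$.

Let $T:\mathbb{C}^4\otimes\mathbb{C}^5\to\mathbb{C}^8$ be the classical nonsingular bilinear map which multiplies a polynomial of degree at most three by one of degree at most four. By compactness, there is a $\kappa>0$ with $|T(\xi\otimes\eta)|^2\geq\kappa|\xi\otimes\eta|^2$ for all $\xi$ and $\eta$. At each point of $X$ the matrix $a(x)$ has rank at most one, so the range of $a(x)\otimes1_5$ consists of elementary tensors. Therefore
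\[
\kappa\,(a\otimes1_5)\leq(a\otimes1_5)^{1/2}\,T^*T\,(a\otimes1_5)^{1/2}.
\]
The constant matrix $T^*T$ has rank eight and $e$ has rank two, so $5\langle a\rangle\leq4\langle e\rangle$.
\end{proof}

On the other hand, $W(A\otimes\UU)$ is almost unperforated by \cite{R2}. The two semigroups are therefore not isomorphic.

\end{document}
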